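\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Decay Estimates and Asymptotics for a Heat Equation with Exponential Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Furioli, Kawakami, Ruf and Terraneo determined the decay rates and the asymptotic profile of small solutions of $\partial_tu=\Delta u+|u|^{4/n}ue^{u^2}$ with data in $\exp L^2(\R^n)$. We deduce these theorems from one pointwise estimate, obtained by comparison with an explicit supersolution. The proof allows the data to change sign and requires smallness only in $\exp L^2$, with a threshold depending only on $n$.
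\end{abstract}

\section{Introduction}

This paper deals with small global solutions of the initial value problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+f(u),\quad & t>0,\ x\in\R^n,\\[3pt]
u(0,x)=\varphi(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge1$, $\varphi$ lies in the Orlicz space $\exp L^2$ (see Definition~\ref{D:Orlicz}), and
\begin{equation}\label{f}
f(u)=|u|^{\frac4n}u\,e^{u^2}.
\end{equation}
Our aim is a short proof that these solutions decay like those of the linear heat equation. We begin with the earlier work on which we draw.

\medskip\noindent
{\it The polynomial case.}
For the nonlinearity $u^k$ and $\varphi\ge0$, Weissler \cite{W2} showed that a multiple of $e^{t\Delta}\varphi$ dominates the solution if $\int_0^\infty\|e^{t\Delta}\varphi\|_{L^\infty}^{k-1}\,dt$ is small. In the critical space $L^{n(k-1)/2}$, the smoothing estimate bounds this integrand only by $C/t$. Robinson and Sier\.z\k{e}ga \cite{RS}, developing the positivity method of \cite{W1}, reached the critical case by working with
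\[
w(t)=\bigl(e^{t\Delta}\varphi^\gamma\bigr)^{1/\gamma},\qquad\gamma>1.
\]
They bound the source term by $h(t)e^{t\Delta}\varphi^\gamma$ with a scalar function $h$, so that the semigroup property evaluates the Duhamel integral. Supersolutions built from $2w$ also appear in \cite{HI}.

\medskip\noindent
{\it The exponential case.}
The nonlinearity \eqref{f} is critical for $\exp L^2$ both at zero and at infinity. Ruf and Terraneo \cite{RT} and Ioku \cite{I} studied such problems through the integral equation
\begin{equation}\label{IE}
u(t)=e^{t\Delta}\varphi+\int_0^te^{(t-s)\Delta}f(u(s))\,ds.
\end{equation}
We recall the resulting existence theorem, as quoted in \cite{FKRT}. It describes the solutions to be studied and is not used in our proofs.

\begin{proposition}[\cite{I,RT}]
If $\|\varphi\|_{\exp L^2}$ is below a positive constant depending only on $n$, then \eqref{P} has a global mild solution such that
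\begin{equation}\label{small}
\sup_{t>0}\|u(t)\|_{\exp L^2}\le2\|\varphi\|_{\exp L^2}.
\end{equation}
\end{proposition}

For $\varphi\ge0$, Furioli, Kawakami, Ruf and Terraneo \cite{FKRT} proved that this solution decays at the linear rates, both for $\varphi\in\exp L^2$ (the {\it singular case}) and for $\varphi\in\exp L^2\cap L^p$ with $1\le p<2$ (the {\it regular case}). For $p=1$ they also obtained a Gaussian profile. Their proof combines a power series expansion of $f$, a uniqueness theorem, separate estimates for small and large times, and inductions along monotone iterations.

Majdoub and Tayachi \cite{MT} later treated more general nonlinearities by series expansion and contraction, obtaining decay in a range of finite Lebesgue exponents; see \cite{FK} for the fractional Laplacian. Fujishima, Hisa and Laister \cite{FHL} avoid series by means of a smoothing estimate from a general Orlicz space into $L^\infty$. However, the integral in their global existence criterion diverges logarithmically for \eqref{f} and $\exp L^2$.

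\medskip
Here we show that the construction of \cite{RS} gives the decay and asymptotic theorems of \cite{FKRT} all at once. We add two observations to it. First, Jensen's inequality and the bound $ye^{y/2}\le e^y-1$ absorb the factor $e^{u^2}$ for all $t>0$, with no loss in the power of $t$. Second, if $\gamma$ is fixed close to $1$, then $w$ already has the required decay for $p>\gamma$, while for $p\le\gamma$ the function $h$ is integrable on $(0,\infty)$. In the latter case $|u|$ lies below a solution of the linear heat equation.

Section~2 contains the statements and Section~3 some standard linear facts. A comparison lemma is proved in Section~4, and the three theorems in Sections~5--7. Section~8 carries the argument over to fractional diffusion.

We write $L^p=L^p(\R^n)$ and $\|\cdot\|_{\exp L^2\cap L^p}=\|\cdot\|_{\exp L^2}+\|\cdot\|_{L^p}$. Inequalities between functions hold for every $t>0$ and almost every $x$. The letter $C$ stands for constants depending only on $n$, unless further dependence is shown.

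\section{Main results}

We use the same notion of solution as \cite{FKRT}.

\begin{definition}[Mild solution]
A solution of \eqref{P} is a bounded continuous map $u:(0,\infty)\to\exp L^2$ which satisfies \eqref{IE} and tends to $\varphi$ in the weak$^*$ topology as $t\to0$.
\end{definition}

Put
\[
\delta:=\frac1{4n},\qquad\gamma:=1+\delta\le\frac54 .
\]
The first theorem concerns the singular case.

\begin{theorem}\label{T1}
Let $n\ge1$ and $\|\varphi\|_{\exp L^2}\le8^{-n}$, and let $u$ be a solution of \eqref{P} satisfying \eqref{small}. Then
\begin{equation}\label{pointwise}
|u(t)|\le2\bigl(e^{t\Delta}|\varphi|^\gamma\bigr)^{1/\gamma},\qquad t>0,
\end{equation}
and, for every $q\in[2,\infty]$,
\begin{equation}\label{decay2}
\|u(t)\|_{L^q}\le2\,t^{-\frac n2\left(\frac12-\frac1q\right)}\|\varphi\|_{\exp L^2},\qquad t>0.
\end{equation}
\end{theorem}

In the regular case no additional smallness is needed.

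\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $\varphi\in L^p$ with $p\in[1,2)$, and let $q\in[p,\infty]$. Then
\begin{equation}\label{decayp}
\|u(t)\|_{L^q}\le2\,t^{-\frac n2\left(\frac1p-\frac1q\right)}\|\varphi\|_{L^p},\qquad t>0.
\end{equation}
If $p>1$, then
\begin{equation}\label{littleo}
\lim_{t\to\infty}t^{\frac n2\left(\frac1p-\frac1q\right)}\|u(t)\|_{L^q}=0.
\end{equation}
If $q<\infty$, then
\begin{equation}\label{oneplus}
\|u(t)\|_{L^q}\le C_q(1+t)^{-\frac n2\left(\frac1p-\frac1q\right)}\|\varphi\|_{\exp L^2\cap L^p},\qquad t>0.
\end{equation}
\end{theorem}

For integrable data the profile is a multiple of the heat kernel $G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$.

\begin{theorem}\label{T3}
In the setting of Theorem~\ref{T1}, let $\varphi\in L^1$. Then $f(u)\in L^1((0,\infty)\times\R^n)$,
\begin{equation}\label{mass}
\lim_{t\to\infty}\int_{\R^n}u(t)\,dx=m_*:=\int_{\R^n}\varphi\,dx+\int_0^\infty\!\!\int_{\R^n}f(u)\,dx\,dt,
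\end{equation}
and, for every $q\in[1,\infty]$,
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{\frac n2\left(1-\frac1q\right)}\|u(t)-m_*G(t+1)\|_{L^q}=0.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{FKRT} (numbered as in the arXiv version), all of which assume $\varphi\ge0$.

(i) Theorem 2.1 there is \eqref{decay2}, with a constant $C(n)$.

(ii) Theorem 2.2 there gives the rates \eqref{decayp} and \eqref{littleo} for the exponent $p_*=\max\{p,2n/(n+4)\}$, under a smallness condition depending on $\|\varphi\|_{L^{p_*}}$. Since $L^p\cap L^2\subset L^{p_*}$, it follows from Theorem~\ref{T2} applied with $p_*$.

(iii) Theorem 2.3 there gives the rates of Theorem~\ref{T2} when $\|\varphi\|_{L^p}$ is also small. The constant in \eqref{oneplus} has to depend on $q$, because $\varphi$ may be unbounded.

(iv) Theorem 2.4 there gives \eqref{mass} and \eqref{profile} under additional a priori bounds on $u$.
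\end{remark}

\section{Preliminaries}

\begin{definition}\label{D:Orlicz}
For $r>1$, the space $\exp L^r$ consists of the measurable functions $\psi$ with finite Luxemburg norm
\[
\|\psi\|_{\exp L^r}:=\inf\Bigl\{N>0:\ \int_{\R^n}\bigl(e^{|\psi|^r/N^r}-1\bigr)\,dx\le1\Bigr\}.
\]
\end{definition}

If $N>0$ and $\|\psi\|_{\exp L^r}\le N$, then monotone convergence and $y\le e^y-1$ give
\begin{equation}\label{lux}
\int_{\R^n}\bigl(e^{|\psi|^r/N^r}-1\bigr)\,dx\le1,\qquad\|\psi\|_{L^r}\le N.
\end{equation}

The kernel $G(t)$ is a probability density bounded by $t^{-n/2}$. Hence Young's inequality gives
\begin{equation}\label{LpLq}
\|e^{t\Delta}\psi\|_{L^q}\le t^{-\frac n2\left(\frac1p-\frac1q\right)}\|\psi\|_{L^p},\qquad1\le p\le q\le\infty,
\end{equation}
and Jensen's inequality gives
\begin{equation}\label{jensen}
\Phi(e^{t\Delta}\psi)\le e^{t\Delta}\Phi(\psi)
\end{equation}
for $\psi\ge0$ and convex $\Phi:[0,\infty)\to[0,\infty)$. The following classical limits are needed only for \eqref{littleo} and \eqref{profile}.

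\begin{lemma}\label{L:linear}
{\rm(i)} If $1<p<\infty$, $p\le q\le\infty$ and $\psi\in L^p$, then
\[
\lim_{t\to\infty}t^{\frac n2\left(\frac1p-\frac1q\right)}\|e^{t\Delta}\psi\|_{L^q}=0.
\]
{\rm(ii)} If $s\ge0$, $1\le q\le\infty$ and $\psi\in L^1$, then
\[
\lim_{t\to\infty}t^{\frac n2\left(1-\frac1q\right)}\Bigl\|e^{(t-s)\Delta}\psi-G(t+1)\int_{\R^n}\psi\,dx\Bigr\|_{L^q}=0.
\]
\end{lemma}

\begin{proof}
By \eqref{LpLq}, assertion (i) holds for $\psi\in L^1\cap L^p$ and extends to $L^p$ by density. By Minkowski's inequality and scaling, the quantity in (ii) is at most
\[
\int_{\R^n}\bigl\|G(1-s/t,\,\cdot-y/\sqrt t\,)-G(1+1/t)\bigr\|_{L^q}\,|\psi(y)|\,dy,
\]
which tends to $0$ by dominated convergence.
\end{proof}

In Sections 4--7, $\varphi$ and $u$ are as in Theorem~\ref{T1} and $M:=\|\varphi\|_{\exp L^2}$. We assume $M>0$, since otherwise $u=0$. The hypothesis $M\le8^{-n}$ is used only through
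\begin{equation}\label{eta}
16nM^2\le1,\qquad\eta:=2^{1+\frac4n}M^{\frac4n}\le2^{-7}.
\end{equation}

\section{Comparison}

A standard argument of Gronwall type, akin to the uniqueness proof in \cite{FKRT}, shows that every supersolution dominates $|u|$.

\begin{lemma}\label{L:comp}
Let $v:(0,\infty)\times\R^n\to[0,\infty)$ be measurable and satisfy
\begin{equation}\label{super}
e^{t\Delta}|\varphi|+\int_0^te^{(t-s)\Delta}f(v(s))\,ds\le v(t),\qquad t>0.
\end{equation}
Then $|u|\le v$.
\end{lemma}

\begin{proof}
Put $z:=\max\{|u|-v,0\}$. Since $f$ is increasing and convex on $[0,\infty)$, we have $|f(u)|\le f(v)+f'(|u|)z$. Thus \eqref{IE} and \eqref{super} give
\[
z(t)\le\int_0^te^{(t-s)\Delta}\bigl[f'(|u(s)|)\,z(s)\bigr]\,ds.
\]
For $y\ge0$,
\[
f'(y)^{2n}=\Bigl(1+\frac4n+2y^2\Bigr)^{2n}y^8e^{2ny^2}\le C\bigl(e^{4ny^2}-1\bigr).
\]
As $4n\le(2M)^{-2}$, it follows from \eqref{small} and \eqref{lux} that $\|f'(|u(s)|)\|_{L^{2n}}\le C$ and $\|z(s)\|_{L^2}\le2M$. By H\"older's inequality and \eqref{LpLq} with $\frac1p=\frac12+\frac1{2n}$ and $q=2$,
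\[
\|z(t)\|_{L^2}\le C\int_0^t(t-s)^{-\frac14}\|z(s)\|_{L^2}\,ds.
\]
For $\kappa>0$ the finite number $Z:=\sup_{t>0}e^{-\kappa t}\|z(t)\|_{L^2}$ therefore satisfies $Z\le C\kappa^{-3/4}Z$. Taking $\kappa$ large gives $z=0$.
\end{proof}

\section{Singular initial data}

We show that $2w$ satisfies \eqref{super}, following the scheme of \cite[Section~3]{RS}. Here and below
\[
w(t):=\bigl(e^{t\Delta}|\varphi|^\gamma\bigr)^{1/\gamma},\qquad\mu(t):=Mt^{-\frac n4},
\]
so that $2^{1+4/n}\mu(t)^{4/n}=\eta/t$. Applying \eqref{LpLq} to $|\varphi|^\gamma$, we get
\begin{equation}\label{wnorm}
\|w(t)\|_{L^q}=\bigl\|e^{t\Delta}|\varphi|^\gamma\bigr\|_{L^{q/\gamma}}^{1/\gamma}
\le t^{-\frac n2\left(\frac1p-\frac1q\right)}\|\varphi\|_{L^p},\qquad\gamma\le p\le q\le\infty.
\end{equation}
In particular $w(t)\le\mu(t)$. The next lemma removes the exponential factor.

\begin{lemma}\label{L:key}
Let $h(t):=2^{1+\frac4n}\mu(t)^{\frac2n}\|w(t)\|_{L^\infty}^{\frac2n-\delta}$. Then, for all $t>0$,
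\begin{equation}\label{key}
f(2w(t))\le h(t)\,e^{t\Delta}|\varphi|^\gamma,\qquad\int_0^th(s)\,ds\le16\eta\,\mu(t)^{-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi(y)=\exp(y^{2/\gamma}/M^2)-1$ is convex, because $\gamma\le2$. By \eqref{jensen}, \eqref{LpLq} and \eqref{lux},
\[
e^{w^2/M^2}-1\le e^{t\Delta}\bigl(e^{\varphi^2/M^2}-1\bigr)\le t^{-\frac n2}.
\]
Since $e^y-1=2e^{y/2}\sinh(y/2)\ge ye^{y/2}$ for $y\ge0$, this yields $w^2e^{w^2/(2M^2)}\le\mu^2$. We take $n$-th roots and use $1/(2nM^2)\ge4$ to obtain $w^{2/n}e^{4w^2}\le\mu^{2/n}$. Hence
\[
f(2w)=2^{1+\frac4n}\bigl(w^{\frac2n}e^{4w^2}\bigr)\,w^{\frac2n-\delta}\,w^\gamma\le h\,w^\gamma,
\]
which is the first inequality. The second follows by integrating
\[
h(s)\le\eta\,s^{-1}\mu(s)^{-\delta}=\eta M^{-\delta}s^{-\frac{15}{16}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{jensen}, $e^{t\Delta}|\varphi|\le w(t)$. Lemma~\ref{L:key}, the semigroup property and $w\le\mu$ then give
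\begin{equation}\label{duhamel}
\begin{split}
e^{t\Delta}|\varphi|+\int_0^te^{(t-s)\Delta}f(2w(s))\,ds
&\le e^{t\Delta}|\varphi|+\Bigl(\int_0^th(s)\,ds\Bigr)e^{t\Delta}|\varphi|^\gamma\\
&\le w(t)+16\eta\,\mu(t)^{-\delta}w(t)^{1+\delta}\le2w(t).
\end{split}
\end{equation}
Lemma~\ref{L:comp} yields $|u|\le2w$, which is \eqref{pointwise}. Estimate \eqref{decay2} follows from \eqref{wnorm} with $p=2$ and $\|\varphi\|_{L^2}\le M$.
\end{proof}

\section{Regular initial data}

For $p>\gamma$ the bound $|u|\le2w$ will suffice. For $p\le\gamma$ we use the first line of \eqref{duhamel}.

\begin{lemma}\label{L:reg}
Let $\varphi\in L^p$ with $1\le p\le\gamma$. Then $H:=\int_0^\infty h(t)\,dt$ is finite, and
\[
H\,\bigl\||\varphi|^\gamma\bigr\|_{L^p}\le\|\varphi\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Since $p<2$, there is $T>0$ with $T^{-n/(2p)}\|\varphi\|_{L^p}=\mu(T)=:\lambda$. The inequality
\begin{equation}\label{interp}
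\|\varphi\|_{L^\sigma}\le\lambda T^{\frac n{2\sigma}}
\end{equation}
holds for $\sigma=p$ and $\sigma=2$, and hence for all $\sigma\in[p,2]$ by H\"older's inequality. This interval contains $\gamma$ and $p\gamma$. The choice $\sigma=p\gamma$ gives
\[
\bigl\||\varphi|^\gamma\bigr\|_{L^p}\le\lambda^\gamma T^{\frac n{2p}}=\lambda^\delta\|\varphi\|_{L^p}.
\]
The choice $\sigma=\gamma$ and \eqref{wnorm} give $\|w(t)\|_{L^\infty}\le\lambda(T/t)^{n/(2\gamma)}$. As $\mu(t)=\lambda(T/t)^{n/4}$ and $\gamma\le5/4$, we obtain
\[
h(t)\le\frac{\eta\lambda^{-\delta}}T\Bigl(\frac Tt\Bigr)^{\frac12+\frac7{8\gamma}}
\le\frac{\eta\lambda^{-\delta}}T\Bigl(\frac Tt\Bigr)^{\frac65},\qquad t\ge T.
\]
Together with \eqref{key} at $t=T$ and \eqref{eta}, this shows that $H\le(16+5)\eta\lambda^{-\delta}\le\lambda^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $p>\gamma$. Then \eqref{decayp} follows from $|u|\le2w$ and \eqref{wnorm}, and \eqref{littleo} follows from Lemma~\ref{L:linear}(i) applied to $|\varphi|^\gamma\in L^{p/\gamma}$.

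Let $p\le\gamma$. By \eqref{IE}, $|u|\le2w$ and the first line of \eqref{duhamel},
\[
|u(t)|\le e^{t\Delta}\psi,\qquad\psi:=|\varphi|+H|\varphi|^\gamma.
\]
Lemma~\ref{L:reg} gives $\|\psi\|_{L^p}\le2\|\varphi\|_{L^p}$. So \eqref{decayp} follows from \eqref{LpLq}, and for $p>1$ Lemma~\ref{L:linear}(i) gives \eqref{littleo}.

For $t\ge1$, \eqref{oneplus} is a consequence of \eqref{decayp}. For $t\le1$ we use $y^q\le C_q(y^p+e^{y^2}-1)$, $y\ge0$. With \eqref{lux}, \eqref{small} and the case $q=p$ of \eqref{decayp}, it gives
\[
\|u(t)\|_{L^q}\le C_q\|u(t)\|_{\exp L^2\cap L^p}\le2C_q\|\varphi\|_{\exp L^2\cap L^p}.\qedhere
\]
\end{proof}

\section{Asymptotic behavior}

The integrability of $h$ reduces Theorem~\ref{T3} to dominated convergence.

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{pointwise}, \eqref{key} and Lemma~\ref{L:reg} with $p=1$,
\begin{equation}\label{dom}
|f(u(s))|\le h(s)\,e^{s\Delta}|\varphi|^\gamma,\qquad h\in L^1(0,\infty),\qquad|\varphi|^\gamma\in L^1.
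\end{equation}
Hence $f(u)$ is integrable on $(0,\infty)\times\R^n$, and \eqref{mass} follows by integrating \eqref{IE} in $x$.

Put $m(s):=\int_{\R^n}f(u(s))\,dx$. Then
\begin{align*}
u(t)-m_*G(t+1)={}&\Bigl[e^{t\Delta}\varphi-G(t+1)\int_{\R^n}\varphi\,dx\Bigr]-G(t+1)\int_t^\infty m(s)\,ds\\
&+\int_0^t\bigl[e^{(t-s)\Delta}f(u(s))-m(s)G(t+1)\bigr]\,ds.
\end{align*}
We measure each term in the norm $t^{\frac n2(1-\frac1q)}\|\cdot\|_{L^q}$, in which $G(t+1)=e^{t\Delta}G(1)$ has size at most $1$. As $t\to\infty$, the first term tends to $0$ by Lemma~\ref{L:linear}(ii), and the second because $m$ is integrable. In the third, the integrand tends to $0$ for each fixed $s$, again by Lemma~\ref{L:linear}(ii). By \eqref{dom},
\[
|e^{(t-s)\Delta}f(u(s))|\le h(s)\,e^{t\Delta}|\varphi|^\gamma,\qquad0<s<t,
\]
so the norm of the integrand is at most $2h(s)\|\varphi\|_{L^\gamma}^\gamma$. Dominated convergence gives \eqref{profile}.
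\end{proof}

\section{Generalization}

The same proof covers the fractional problem of \cite[Theorems 8.2--8.5]{FKRT}. Let $0<\theta\le2$, $r>1$ and $a:=r\theta/n$, and consider
\begin{equation}\label{frac}
u(t)=S(t)\varphi+\int_0^tS(t-s)f(u(s))\,ds,\qquad f(u)=|u|^au\,e^{|u|^r},
\end{equation}
where $S(t)=e^{-t(-\Delta)^{\theta/2}}$. Constants may now depend on $\theta$ and $r$. The kernel of $S(t)$ is $G_\theta(t,x)=t^{-n/\theta}G_\theta(1,t^{-1/\theta}x)$, and $G_\theta(1)$ is a continuous probability density vanishing at infinity. Therefore Section~3 remains valid with $t^{-n/2}$ replaced by $\rho(t):=\|G_\theta(t)\|_{L^\infty}=ct^{-n/\theta}$.

\begin{theorem}
There is $\varepsilon=\varepsilon(n,\theta,r)>0$ with the following property. Let $M:=\|\varphi\|_{\exp L^r}\le\varepsilon$, and let $u$ solve \eqref{frac} with $\sup_{t>0}\|u(t)\|_{\exp L^r}\le2M$. If $\varphi\in L^p$ with $p\in[1,r]$, and $q\in[p,\infty]$, then
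\[
\|u(t)\|_{L^q}\le2\rho(t)^{\frac1p-\frac1q}\|\varphi\|_{L^p},\qquad t>0.
\]
Moreover, with $n/\theta$, $\exp L^r$, $G_\theta$ in place of $n/2$, $\exp L^2$, $G$, we have \eqref{littleo} if $p>1$, \eqref{oneplus} if $q<\infty$, and \eqref{mass}--\eqref{profile} if $p=1$.
\end{theorem}

\begin{proof}
Only the exponents change. Fix $\delta\in(0,a/2)$ so small that $\gamma:=1+\delta$ satisfies
\[
\gamma^2\le r,\qquad\nu:=\frac n{\theta\gamma}\Bigl(\frac a2-\delta\Bigr)-\frac12>0.
\]
This is possible because $\nu\to(r-1)/2$ as $\delta\to0$.

For Lemma~\ref{L:comp}, fix $k>\max\{n/\theta,r/(r-1)\}$. Since $ka>r$, we have $f'(y)^k\le C(e^{2ky^r}-1)$, so $f'(|u(s)|)$ is bounded in $L^k$ for small $M$. We estimate $z$ in $L^r$, with the locally integrable factor $(t-s)^{-n/(\theta k)}$ in place of $(t-s)^{-1/4}$.

For Lemma~\ref{L:key}, put
\[
w:=(S(t)|\varphi|^\gamma)^{1/\gamma},\qquad\mu:=M\rho^{1/r},\qquad h:=2^{1+a}\mu^{a/2}\|w\|_{L^\infty}^{a/2-\delta},
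\]
and $\eta:=2^{1+a}t\mu(t)^a=CM^a$. Jensen's inequality gives $w^re^{w^r/(2M^r)}\le\mu^r$, whence $w^{a/2}e^{(2w)^r}\le\mu^{a/2}$ for small $M$. Thus \eqref{key} holds with $a/\delta$ in place of $16$.

For Lemma~\ref{L:reg}, choose $T$ with $\rho(T)^{1/p}\|\varphi\|_{L^p}=\mu(T)=:\lambda$. Then \eqref{interp} reads $\|\varphi\|_{L^\sigma}\le\lambda\rho(T)^{-1/\sigma}$ for $\sigma\in[p,r]$, and $h(t)\le\eta\lambda^{-\delta}T^{-1}(T/t)^{1+\nu}$. We take $\varepsilon$ so small that also $(a/\delta+1/\nu)\eta\le1$. Then \eqref{duhamel} and Lemma~\ref{L:reg} hold, and the proofs of Theorems~\ref{T1}--\ref{T3} apply.
\end{proof}

\end{document}
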